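# A sharp threshold for the ionization conjecture in the relativistic Thomas–Fermi–Weizsäcker model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Siedentop proved that a molecule of total nuclear charge $Z$ binds fewer than $2.56Z$ electrons in the relativistic Thomas–Fermi–Weizsäcker model. They conjectured that the excess charge is bounded independently of $Z$. We show that there is a sharp threshold $\xi_c\in(1.17,\,2.16)$ for the parameter $\alpha^3Z^2$, where $\alpha$ is the fine structure constant. Below it the excess charge is bounded. Above it a large atom binds at least $(1+\delta)Z$ electrons, so the conjecture is false for every fixed $\alpha$. We also lower the constant $2.56$ for all parameters, and we improve both the range and the constant in a recent bound of Benguria and Siedentop.

## 1. Introduction

### 1.1 The model

For $p\ge0$ put
$$f(p)=\Big(\frac{p}{\sqrt{1+p^2}}+\frac{2p^2}{1+p^2}\operatorname{arsinh}p\Big)^{1/2},\qquad F(p)=\int_0^pf(t)\,dt,$$
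$$T(p)=\sqrt{1+p^2}-1,\qquad \tau(p)=\int_0^pt^2T(t)\,dt .$$
Let $\alpha,\lambda>0$. Consider nuclei of charges $Z_1,\dots,Z_K>0$ at distinct points $R_1,\dots,R_K\in\mathbb R^3$, and put $Z=\sum_kZ_k$. The functional of Engel and Dreizler [ED], without exchange, is
$$\mathcal E(p)=\frac{3\lambda}{8\pi^2}\int|\nabla F(p)|^2+\frac1{\pi^2}\int\tau(p)-\alpha\sum_k\int\frac{Z_k\,\rho}{|x-R_k|}+\alpha D[\rho]+\alpha\sum_{k<l}\frac{Z_kZ_l}{|R_k-R_l|}.$$
Here $\rho=p^3/(3\pi^2)$ and $D[\rho]=\frac12\iint\rho(x)\rho(y)|x-y|^{-1}dx\,dy$. The particle number is $N=\int\rho$. The admissible functions are those $p\ge0$ with $F(p)\in H^1(\mathbb R^3)$. They form the finite-mass part of the domain used in [CS].

A *minimizer* is a minimizer of $\mathcal E$ under a constraint $N\le N_0$, with $0<N_0\le\infty$. It is *absolute* if $N_0=\infty$. Minimizers at prescribed $N$ are included, since surplus charge can be sent to infinity.

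Minimizers exist for every finite $N_0$ [CS, Theorem 2]. Their particle number is bounded independently of $N_0$, so absolute minimizers exist too. We assume neither uniqueness nor symmetry.

### 1.2 Previous results

Let $a=\inf_{p>0}F(p)/(pf(p))$. Numerically, $a=0.6116\ldots$ [CS].

* **Chen and Siedentop** [CS] proved $N<2a^{-1/2}Z<2.56Z$ for all parameters. They conjectured that $N-Z$ is bounded, in fact by one, in analogy with the nonrelativistic theorem of Benguria and Lieb [BL].
* **Chen, Frank and Siedentop** [CFS] proved $N\le2Z+O(Z^{2/3})$ for atoms with the exchange term included, when $\alpha Z$ and $\lambda$ are fixed.
* **Benguria and Siedentop** [BS2] proved
$$N-Z<5.913\,\lambda^{3/2}K\qquad\text{if}\quad \alpha\lambda\le\tfrac1{1233},\quad \max_k\alpha^3Z_k^2\le\tfrac1{137},\quad \mathcal E(p)\le0. \tag{1}$$
They leave the regime of large charge at fixed $\alpha$ open.

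### 1.3 New results

Let $\mathcal U$ be the set of nonzero $u\ge0$ with $u\in L^3(\mathbb R^3)$ and $\nabla u\in L^2(\mathbb R^3)$. Put
$$I(u)=\int|\nabla u|^2,\qquad B(u)=\int u^4,\qquad A(u)=\int\frac{u^3}{|x|},$$
$$\zeta_c=\inf_{u\in\mathcal U}\frac{\frac38I(u)+\frac34B(u)+\frac1{4\pi}D[u^3]}{A(u)},\qquad \xi_c=\frac{3\pi}4\,\zeta_c^2. \tag{2}$$

**Theorem 1 (sharp threshold).** *We have $3\pi/8\le\xi_c<2.16$, and the following hold.*

*(a) For every $\xi<\xi_c$ there is a constant $C_\xi$, depending only on $\xi$, such that every minimizer of every molecule with $\alpha^3Z^2\le\xi$ satisfies*
$$N-Z\le(5.6\,K+C_\xi)\,\lambda^{3/2}.$$

*(b) For every $\xi>\xi_c$ there are $\delta,Z_0>0$, depending only on $\xi$, such that every absolute minimizer of an atom with $\alpha^3Z^2\ge\xi$ and $Z\ge Z_0\lambda^{3/2}$ satisfies*
$$N\ge(1+\delta)Z.$$

In particular, atoms satisfy $\liminf_{Z\to\infty}N/Z>1$ for any fixed $\alpha$ and $\lambda$. This disproves the conjecture of [CS]. It also shows that the linear order of the excess charge in the next theorem cannot be improved.

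**Theorem 2 (all parameters).** *Every minimizer satisfies $N\le(1+a^{-1/2})Z$.*

The numerical value of $a$ gives $N<2.28Z$. The bound $a\ge10/17$ in (4) below gives $N<2.31Z$ without numerical input, and only this is used later.

**Theorem 3 (explicit bound).** *Suppose $\alpha\lambda\le\frac1{137}$ and $\max_k\alpha^3Z_k^2\le\frac1{10}$. Then every minimizer with $\mathcal E(p)\le0$ satisfies*
$$N-Z<3.5\,\lambda^{3/2}K.$$

The energy hypothesis is the one in (1), and it is automatic for atoms. At $\alpha=1/137$, Theorem 3 covers $\lambda\le1$ and $Z_k\le507$, whereas (1) covers $\lambda\le1/9$ and $Z_k\le137$. At $\lambda=1/9$ the bound drops from $0.219K$ to $0.13K$.

We do not treat the endpoint $\xi=\xi_c$ or the exchange term. The constants $\delta$ and $Z_0$ come from compactness and are not explicit.

**Sources of the methods.** Section 3 modifies the subharmonic function of [BL]. Sections 4–6 use several ideas from [BS2], which builds on [BL] and [So]:

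* a form inequality and a comparison argument for the density;
* a convex comparison function corrected by a Newton potential;
* the use of nuclear repulsion to control $\int p^4$.

The homogeneous functional in (2) is the ultrarelativistic model of [BLS]. A critical coupling for upper bounds on the excess charge appears in [BS1] for a nonrelativistic model. The main new ingredients here are the duality bound in Lemma 5, the cutoff $p_1$ in Proposition 7, whose exponent matches the threshold, and the argument of Section 8.

## 2. Preliminaries

### 2.1 Scalar bounds

Write $s=\sqrt{1+p^2}$ and $\beta=pf'/f$. For $p>0$,
$$\frac ps\le f^2\le\min\Big\{p+2p^3,\ \frac{17}8p\Big\},\qquad 2\log_+p\le f^2\le3+2\log_+p, \tag{3}$$
$$0<\beta\le\frac7{10},\qquad \frac{10}{17}\,pf\le F\le pf, \tag{4}$$
$$\frac{p^2}2-\frac{p^4}8\le T\le\frac{p^2}2,\qquad \frac{p^4}4-\frac{p^3}3\le\tau\le\frac{p^4}4 . \tag{5}$$

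The bounds (5) are elementary. For (3), let $L=\operatorname{arsinh}p$. Since $L\le p$, we have $f^2/p\le s^{-1}+2-2s^{-2}$ and $|f^2-2L|\le1$. Together with $\log(2p)\le L\le1+\log_+p$, this gives (3).

For (4) we follow [BS2, Lemma 4.1]. With $v=p/s$,
$$p(f^2)'=v(1+v^2)+4v^2(1-v^2)L>0,$$
$$7f^2-5p(f^2)'=v(2-5v^2)+2v^2(10v^2-3)L .$$
We have $v\le L\le v/(1-v^2)$. If $v^2\ge\frac3{10}$, the last expression is therefore at least $v(2-11v^2+20v^4)>0$. Otherwise it is at least $v(2-13v^2+25v^4)/(1-v^2)>0$. Hence $0<\beta\le\frac7{10}$. Integrating $(pf)'=(1+\beta)f$ completes the proof of (4).

### 2.2 Scaling and the Euler equation

From now on, lengths are measured in units of $\ell=\sqrt{3\lambda}/2$. Put
$$\kappa=\frac{\alpha\lambda}\pi,\quad z_k=\frac{\alpha Z_k}\ell,\quad z=\sum_kz_k,\quad V=\sum_k\frac{z_k}{|x-R_k|},\quad \sigma=\frac{\kappa p^3}{4\pi},\quad n=\int\sigma .$$
Then $\mathcal E=\ell^3\pi^{-2}E$, where
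$$E(p)=\frac12\int|\nabla F(p)|^2+\int\tau(p)+\frac{4\pi}{3\kappa}\Big(D[\sigma]-\int V\sigma+\sum_{k<l}\frac{z_kz_l}{|R_k-R_l|}\Big).$$
The old and new parameters are related by
$$(N,Z)=\frac{\sqrt3}{2\pi}\,\frac{\lambda^{3/2}}\kappa\,(n,z),\qquad \kappa z^2=\frac4{3\pi}\alpha^3Z^2, \tag{6}$$
and likewise for each $z_k$.

Let $p\not\equiv0$ be a minimizer. Put $\Phi=V-\sigma*|x|^{-1}$ and $\Omega=\mathbb R^3\setminus\{R_1,\dots,R_K\}$. There is a multiplier $\mu\ge0$ such that
$$\Delta F(p)=\frac{p^2}{f(p)}\big(T(p)+\mu-\Phi\big),\qquad \Delta\Phi=\kappa p^3\qquad\text{in }\Omega. \tag{7}$$
The first equation holds weakly on all of $\mathbb R^3$.

The regularity theory is standard; see [BS2, Lemmas 3.1–3.3]. Since $\sigma\in L^1\cap L^2$, the function $\sigma*|x|^{-1}$ is continuous and vanishes at infinity. The first equation has the form $\Delta F(p)=qF(p)$ with $|q|\le C(1+p)(1+p+V)$, and this is uniformly locally in $L^{8/5}$. By Harnack's inequality and elliptic regularity, $p$ is continuous, strictly positive, smooth in $\Omega$, and vanishes at infinity.

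Put
$$d(x)=\min_k|x-R_k|,\qquad H(x)=\sum_k|x-R_k|^{-1}.$$
In $\Omega$ we have $\Delta H=0$, $|\nabla H|\le H^2$ and $1/d\le H$.

**Lemma 4.** *(i) Let $w$ be continuous and bounded above on $\Omega$, with $\limsup_{|x|\to\infty}w\le0$. If $w$ is subharmonic on $\{w>0\}$, then $w\le0$.*

*(ii) If $-\Phi\le\nu*|x|^{-1}$ for a finite positive measure $\nu$, then $n-z\le\nu(\mathbb R^3)$.*

*Proof.* (i) Otherwise $w-\varepsilon H$ attains a positive maximum in $\Omega$ for some $\varepsilon>0$. The set of maximum points is compact. By the strong maximum principle it is also open, which is impossible.

(ii) Average over the sphere $|x|=r$, multiply by $r$, and let $r\to\infty$, using Newton's theorem. ∎

We also use the distributional inequality $\Delta\Psi(U)\ge\nabla\Psi(U)\cdot\Delta U$. It holds when $U$ is smooth and $\Psi$ is convex and $C^1$ near the range of $U$, as one sees by mollifying $\Psi$.

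## 3. Proof of Theorem 2

Let $\Phi_\pm=\max\{\pm\Phi,0\}$ and
$$P=\big(\kappa F(p)^2+\Phi_+^2+a\,\Phi_-^2\big)^{1/2}.$$
This is a convex function of $(F(p),\Phi)$, and it is $C^1$ where $F(p)>0$. Put $\vartheta=F/(pf)\in[a,1]$. By (7), in $\Omega$,
$$\Delta P\ge\frac{\kappa p^3}P\Big[\vartheta\,(T+\mu-\Phi)+\Phi_+-a\Phi_-\Big]\ge\frac{\kappa p^3}P\Big[(1-\vartheta)\Phi_++(\vartheta-a)\Phi_-\Big]\ge0 .$$
Since $\Phi_+\le V$, we have $P-V\le\sqrt\kappa F(p)+\Phi_-$. The right side is bounded and vanishes at infinity. Lemma 4(i) gives $P\le V$, and hence $-\Phi\le a^{-1/2}V$. Lemma 4(ii) gives $n-z\le a^{-1/2}z$. ∎

## 4. Pointwise bounds independent of the nuclear charges

**Lemma 5.** *In $\Omega$ we have $\Phi-\mu\le36\,d^{-2}+353\,\kappa^{-2}d^{-4}$.*

*Proof.* Let $\psi$ be Lipschitz with compact support in $\Omega$. Multiply the first equation in (7) by $\psi^2f/p^2$ and integrate by parts. By (3) and (4),
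$$\begin{aligned}\int(\Phi-\mu-T)\psi^2&=\int\frac{f^2}{p^2}\Big(2\psi\nabla\psi\cdot\nabla p-\frac{2-\beta}p\,\psi^2|\nabla p|^2\Big)\\&\le\int\frac{f^2}{p(2-\beta)}|\nabla\psi|^2\le\frac{85}{52}\int|\nabla\psi|^2 .\end{aligned} \tag{8}$$

Take the point under consideration as the origin, and let $0<R<d(0)$. With $r=|x|/R$, put
$$G=\frac{(1-r)_+^8\,(1+\frac72r)}{4\pi|x|},\qquad \psi=\Big(\frac{252}{4\pi R^3}\Big)^{1/2}(1-r)_+^3 .$$
The second derivative of $(1-r)^8(1+\frac72r)$ is $252\,r(1-r)^6$. Hence $\Delta G=\psi^2-\delta_0$. Moreover $\int|\nabla\psi|^2=\frac{108}5R^{-2}$.

Green's formula, (8) and $T\le p^2/2$ give
$$\Phi(0)-\mu=\int(\Phi-\mu)\psi^2-\kappa\int Gp^3\le\frac{36}{R^2}+\int\Big(\frac12p^2\psi^2-\kappa Gp^3\Big).$$
Maximizing over $p$, the last integrand is at most $\psi^6/(54\kappa^2G^2)$ for $r<1$. Since $(1+\frac72r)^2\ge14r$,
$$\int_{r<1}\frac{\psi^6}{G^2}\,dx=\frac{252^3}{R^4}\int_0^1\frac{r^4(1-r)^2}{(1+\frac72r)^2}\,dr\le\frac{252^3}{840\,R^4}.$$
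Finally, $252^3/(54\cdot840)=352.8$. Let $R\uparrow d(0)$. ∎

**Lemma 6.** *If $\kappa\le1/430$, then $T(p)\le W:=43H^2+364\,\kappa^{-2}H^4$ in $\Omega$.*

*Proof.* Put $w=T(p)$. Since $dF/dw=fs/p$ and $w=p^2/(s+1)$, equation (7) becomes
$$w+\mu-\Phi=\frac{f^2}p\,\frac s{s+1}\Big[\frac{\Delta w}w+\frac s{s+1}\big(\beta-s^{-2}\big)\frac{|\nabla w|^2}{w^2}\Big].$$
If the claim fails, $w-W$ attains a positive maximum in $\Omega$. At that point
$$|\nabla w|=|\nabla W|\le4Hw,\qquad \Delta w\le\Delta W\le12H^2w.$$
Using Lemma 5 for the first inequality, we obtain there
$$7H^2+11\kappa^{-2}H^4<w+\mu-\Phi\le\frac{f^2}p\,\frac s{s+1}\Big[12+16\big(\beta-s^{-2}\big)_+\Big]H^2 . \tag{9}$$
By (3) and (4) the right side is at most $50H^2$, so $H^2<4\kappa^2$. Using Lemma 5 again,
$$w\le86H^2+353\kappa^{-2}H^4<5992\,\kappa^2<0.033 .$$
Thus $p^2=w(2+w)<0.07$, $s/(s+1)<0.51$ and $\beta<s^{-2}$. The right side of (9) is then at most $1.14\cdot0.51\cdot12H^2<7H^2$, a contradiction. ∎

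## 5. The basic inequality for the excess charge

Up to a constant per nucleus, the excess charge is controlled by the electrons with exponentially large Fermi momentum. No assumption on the nuclear charges is needed.

**Proposition 7.** *Let $\kappa\le1/430$, and put*
$$C_1=20,\quad p_1=\exp\Big(\frac1{8\kappa}-2\Big),\qquad C_2=12.6,\quad p_2=\exp\Big(\frac2{25\kappa}-2\Big).$$
*Then every minimizer satisfies, for $j=1,2$,*
$$n-z\le C_j\,\kappa K+(1+j^2)\int_{\{p>p_j\}}\sigma .$$

*Proof.* Fix $j$ and let $m=j+1/j$, so that $4+2\log p_j=1/(m^2\kappa)$. Define
$$\eta(p)=\min\Big\{j,\ \frac45\sqrt{p/\kappa}\Big\},\qquad h(p)=\sqrt\kappa\int_0^p\eta f,\qquad \Gamma(p)=h+\frac{\sqrt\kappa\,pf}\eta-T .$$

*Step 1: $\Gamma(p(x))\le C_j\kappa H(x)$ wherever $p(x)\le30\kappa$.*

Write $p=\kappa t$ with $t\le30$. For $p'\le p$, (3) gives $f(p')\le(1+p^2)\sqrt{p'}$. Therefore
$$h+\sqrt\kappa\,pf/\eta\le\kappa^2(1+p^2)\,g(t),$$
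where, with $t_j=25j^2/16$,
$$g(t)=\begin{cases}\frac54t+\frac25t^2,&t\le t_j,\\[2pt] \big(\frac{2j}3+\frac1j\big)t^{3/2}-\frac j6\,t_j^{3/2},&t\ge t_j.\end{cases}$$
For $t\le30$ we have $g(t)+t^2/8\le14t$. By (5) it follows that
$$\Gamma\le\kappa^2\,t\,\gamma(t),\qquad \gamma(t):=\frac{g(t)}t-\frac t2+14\kappa^2t^2 .$$
The last term is at most $0.003$ for $t\le25/4$, and at most $0.07$ for $t\le30$.

Lemma 6, (5) and $p\le30/430$ give $t^2\le87(H/\kappa)^2+729(H/\kappa)^4$. So $y=(\kappa t/H)^2$ satisfies $y^2\le87y+729t^2$, which implies $y\le87+27t$. Consequently
$$\Gamma\le\kappa H\,\gamma(t)_+\sqrt{87+27t}.$$

For $c_1,c_2>0$, the arithmetic–geometric mean inequality gives
$$\Big(c_1-\frac t{c_2}\Big)_+\sqrt{87+27t}\le\frac2{c_2}\Big(c_1c_2+\frac{29}9\Big)^{3/2}. \tag{10}$$
We now bound $\gamma_+\sqrt{87+27t}$ in three cases.

* Let $j=1$. Using $\sqrt t\le1+t/4$ we get $\gamma\le1.74-t/12$. The right side of (10) is then less than $20$.
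* Let $j=2$ and $t\le25/4$. Then $\gamma\le1.253-t/10$, and the right side of (10) is less than $12.6$.
* Let $j=2$ and $25/4\le t\le30$. Then $g-t^2/2\le\frac16(\frac{11}4)^4-\frac{125}{24}<4.33$. The function $(4.33/t+0.07)\sqrt{87+27t}$ decreases on this interval and is less than $12.3$ at $t=25/4$.

This completes Step 1.

*Step 2: $\Gamma(p)\le0$ for $30\kappa\le p\le p_j$.*

For all $p\ge30\kappa$ we have $\eta=j$ and $h\le j\sqrt\kappa\,pf$. Hence
$$\Gamma\le m\sqrt\kappa\,pf-\frac{p^2}{s+1}. \tag{11}$$
It suffices to show that $Q(p):=f^2(s+1)^2/p^2\le1/(m^2\kappa)$. Note that $1/(m^2\kappa)\ge0.16/\kappa>68$.

For $30\kappa\le p\le1$,
$$Q\le(1+2p^2)(4+2p^2)/p\le4/p+14p.$$
The right side is convex and is less than $0.16/\kappa$ at both endpoints.

For $1\le p\le p_j$, considering $\log p\le5$ and $\log p\ge5$ separately,
$$Q\le(3+2\log p)(1+8/p)\le\max\{37,\ 4+2\log p\}\le1/(m^2\kappa).$$

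*Step 3: comparison.*

Put $S=h(p)-\Phi$ and $\omega=\sqrt\kappa\,\eta p^2/f$. Since $dh/dF=\sqrt\kappa\,\eta$ is nondecreasing, $h$ is a convex function of $F$. By (7) and $\mu\ge0$,
$$\Delta S\ge\omega\,(T-\Phi)-\kappa p^3=\omega\,(S-\Gamma)\qquad\text{in }\Omega .$$
Let
$$\bar S=C_j\kappa H+(1+j^2)\,\big(\sigma\mathbf 1_{\{p>p_j\}}\big)*|x|^{-1},$$
and consider the open set $\{S>\bar S\}$. At its points with $p\le p_j$, Steps 1 and 2 give $S-\Gamma\ge0$. At its points with $p>p_j$, (11) and $S>0$ give
$$\omega(S-\Gamma)\ge-jm\kappa p^3=-4\pi(1+j^2)\sigma .$$
So $S-\bar S$ is subharmonic where it is positive. Lemma 4(i) gives $-\Phi\le S\le\bar S$, and Lemma 4(ii) completes the proof. ∎

## 6. Proof of Theorem 3

The hypotheses and (6) give $\kappa\le1/430$ and $z_k\le\bar z:=(0.0425/\kappa)^{1/2}$. Put $p_0=\exp(\bar z^2)$. We claim that every admissible $p$ satisfies
$$E(p)\ge\frac1{48}\int\big(p^4-4p_0\,p^3\big). \tag{12}$$

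For fixed $p$, the energy is affine in each $z_k$. It therefore suffices to prove (12) when every $z_k$ equals $0$ or $\bar z$. Delete the nuclei of charge $0$. If none remain, (12) follows from (5).

Otherwise let $r_k=\frac12\min_{l\ne k}|R_k-R_l|$, with $r_k=\infty$ for a single nucleus. The electrostatic inequality of Lieb and Yau [LY] (see also [LS, Chapter 5]) states that, for equal charges $\bar z$,
$$D[\sigma]-\int\Big(V-\frac{\bar z}d\Big)\sigma+\sum_{k<l}\frac{\bar z^2}{|R_k-R_l|}\ge\frac{\bar z^2}8\sum_k\frac1{r_k}.$$
Thus
$$E(p)\ge\frac12\int|\nabla F(p)|^2+\int\tau(p)-\frac{\bar z}3\int\frac{p^3}d+\frac{\pi\bar z^2}{6\kappa}\sum_k\frac1{r_k}. \tag{13}$$

The balls $\{|x-R_k|<r_k\}$ are disjoint, so the vector field
$$X=\sum_k\frac{x-R_k}{|x-R_k|}\Big(1-\frac{|x-R_k|}{r_k}\Big)_+$$
satisfies $|X|\le1$. We have $1/d=\frac12\operatorname{div}X+Y$, where $Y=3/(2r_k)$ in the $k$-th ball and $Y=1/d$ outside the balls. Hence
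$$\int Y^4\le\Big(\frac{27\pi}4+4\pi\Big)\sum_k\frac1{r_k}=\frac{43\pi}4\sum_k\frac1{r_k}.$$
By Young's inequality, $\frac{\bar z}3Yp^3\le\frac16p^4+\frac9{32}\bar z^4Y^4$. The integral of the second term is absorbed by the last term of (13), because $\frac9{32}\cdot\frac{43}4\cdot0.0425<\frac16$.

Integration by parts gives
$$\frac{\bar z}6\int p^3\operatorname{div}X\le\frac{\bar z}2\int\frac{p^2}f|\nabla F(p)|\le\frac12\int|\nabla F(p)|^2+\frac{\bar z^2}8\int\frac{p^4}{f^2}.$$

Next, $p/f^2\le(p+p_0)/(2\bar z^2)$. For $p\ge3$ this follows from $f^2\ge2\log p$ and the monotonicity of $p/\log p$. For $p\le3$ it follows from $p/f^2\le s\le4$ and $\bar z^2>18$.

Collecting terms and using (5),
$$E(p)\ge\Big(\frac14-\frac16-\frac1{16}\Big)\int p^4-\Big(\frac13+\frac{p_0}{16}\Big)\int p^3 .$$
Since $p_0\ge16$, this proves (12).

Now let $p$ be a minimizer with $E(p)\le0$. By (12), $\int p\,\sigma\le4p_0n$. By Theorem 2, $n\le2.31\,\bar zK$. Therefore
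$$\frac5{\kappa K}\int_{\{p>p_2\}}\sigma\le\frac{20\,p_0\,n}{p_2\,\kappa K}\le10\,\kappa^{-3/2}\exp\Big(2-\frac{0.0375}\kappa\Big)<0.07 .$$
For the last step, note that the function is increasing on $(0,1/430]$ and evaluate it at the endpoint. Proposition 7 with $j=2$ and (6) now give
$$N-Z\le12.67\,\frac{\sqrt3}{2\pi}\,\lambda^{3/2}K<3.5\,\lambda^{3/2}K .\qquad∎$$

## 7. Below the threshold

### 7.1 The size of $\xi_c$

As in [BLS], the identity $\operatorname{div}(x/|x|)=2/|x|$ and the Cauchy–Schwarz inequality give
$$A(u)\le\tfrac32\sqrt{I(u)B(u)}. \tag{14}$$
Since $\frac38I+\frac34B\ge\frac3{2\sqrt2}\sqrt{IB}$, we get $\zeta_c\ge1/\sqrt2$. That is, $\xi_c\ge3\pi/8$.

For $u=c\,e^{-|x|}$ we have
$$I=\pi c^2,\qquad B=\frac{\pi c^4}8,\qquad A=\frac{4\pi c^3}9,\qquad D[u^3]=\frac{10\pi^2c^6}{243}.$$
Taking $c=3/2$ gives $\zeta_c\le245/256$, so $\xi_c<2.16$.

### 7.2 Truncation

For $0\le u\in L^3$ and $l,\varepsilon>0$,
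$$A(u)\le(1+\varepsilon)\,A\big((u-l)_+\big)+C_\varepsilon\,l\,\|u\|_3^2 . \tag{15}$$
Indeed, $u^3\le(1+\varepsilon)(u-l)_+^3+C'_\varepsilon\min\{u,l\}^3$. For every $R>0$ we have $A(\min\{u,l\})\le2\pi l^3R^2+\|u\|_3^3/R$. Choosing $R=\|u\|_3/l$ gives (15).

### 7.3 Proof of Theorem 1(a)

By (6), $\sqrt\kappa\,z\le\zeta_0:=(4\xi/(3\pi))^{1/2}<\zeta_c$. In this proof, constants $C$ depend only on $\xi$.

If $\kappa>1/430$, Theorem 2 gives $(n-z)/\kappa\le1.31\,\zeta_c\kappa^{-3/2}\le C$, and the claim follows from (6).

Let $\kappa\le1/430$. Choose $\varepsilon>0$ such that $\theta:=(1+\varepsilon)\zeta_0/\zeta_c<1$. Put
$$l=\exp\Big(\frac\theta{8\kappa}\Big),\qquad v=(p-l)_+ .$$
With the origin placed at each nucleus in turn, apply (15) to $p$ and (2) to $\sqrt\kappa\,v$. Summing with weights $z_k$ gives
$$\frac13\int Vp^3\le\theta\Big(\frac1{8\kappa}I(v)+\frac14B(v)+\frac\kappa{12\pi}D[v^3]\Big)+Czl\|p\|_3^2 .$$
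By (3),
$$\frac12\int|\nabla F(p)|^2\ge(\log l)\,I(v)=\frac\theta{8\kappa}I(v).$$
The inequality $E(p)\le E(0)$ reads
$$\frac12\int|\nabla F(p)|^2+\int\tau(p)+\frac\kappa{12\pi}D[p^3]\le\frac13\int Vp^3 .$$
Combining these three inequalities with (5) and $v\le p$, we find
$$\frac{1-\theta}4\int p^4\le\frac13\|p\|_3^3+Czl\|p\|_3^2 .$$

We have $z\le C\kappa^{-1/2}$. By Theorem 2, $\|p\|_3^3=4\pi n/\kappa\le C\kappa^{-3/2}$. Thus $\int p^4\le Cl\kappa^{-3/2}$, and
$$\frac1\kappa\int_{\{p>p_1\}}\sigma\le\frac1{4\pi p_1}\int p^4\le C\kappa^{-3/2}\exp\Big(-\frac{1-\theta}{8\kappa}\Big)\le C .$$
Proposition 7 with $j=1$ gives $(n-z)/\kappa\le20K+C$. Since $20\sqrt3/(2\pi)<5.6$, the claim follows from (6). ∎

## 8. Above the threshold

We show that a sequence of atoms violating Theorem 1(b) produces, after truncation and rescaling, a solution of a scale-invariant equation with mass at most one. The next lemma excludes such a solution.

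### 8.1 The limiting equation has only negatively charged solutions

**Lemma 8.** *Let $b\ge0$ and $\Lambda>b^2/(6\pi)$. Suppose $u\in\mathcal U$ is a weak solution of*
$$2\Lambda\,\Delta u=u^2(4bu-3\phi),\qquad \phi=|x|^{-1}-u^3*|x|^{-1}, \tag{16}$$
*in $\mathbb R^3\setminus\{0\}$. Then $\int u^3>1$.*

*Proof.* Suppose $\int u^3\le1$. Since $u\in L^3\cap L^6$, the function $u^3*|x|^{-1}$ is bounded. Thus $\Delta u=qu$ with $q\in L^3_{\rm loc}(\mathbb R^3\setminus\{0\})$. By Harnack's inequality and elliptic regularity, $u$ is smooth and strictly positive away from the origin.

Let $\langle\cdot\rangle$ denote the average over the sphere $|x|=r$, and define
$$y(r)=\frac r{\langle1/u\rangle},\qquad Y(r)=r\langle u^3\rangle^{1/3},\qquad v(r)=r\langle\phi\rangle .$$
By Jensen's inequality, $0<y\le r\langle u\rangle\le Y$. Since $4\pi\int_0^\infty Y^3\,dr/r=\int u^3<\infty$, we have $\liminf_{r\to\infty}y=0$.

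Newton's theorem gives $v(r)=1-\int u^3\min\{1,r/|x|\}\,dx$. Because $u>0$ and $\int u^3\le1$,
$$0<v\le1,\qquad v''=\frac{4\pi Y^3}{r^2}. \tag{17}$$

Put $w=1/u$. Then $\Delta u/u^2=-\Delta w+2|\nabla w|^2/w$. By the Cauchy–Schwarz inequality, $\langle|\nabla w|^2/w\rangle\ge(\langle w\rangle')^2/\langle w\rangle$. Therefore
$$\Big\langle\frac{\Delta u}{u^2}\Big\rangle\ge-\Delta\langle w\rangle+\frac{2(\langle w\rangle')^2}{\langle w\rangle}=\frac{\Delta(y/r)}{(y/r)^2}=\frac{r\,y''}{y^2}.$$
Together with (16), this gives
$$y''\le\frac{y^2\,(4bY-3v)}{2\Lambda r^2}. \tag{18}$$

We use the following implication twice. For any constant $c\ge0$,
$$y''\le c\,v''\ \text{ on }(0,\infty)\quad\Longrightarrow\quad y\le c\,v\ \text{ on }(0,\infty). \tag{19}$$
Indeed, $cv-y$ is then convex and bounded above, hence nonincreasing. Its upper limit at infinity is nonnegative, since $v>0$ and $\liminf y=0$. So $cv-y\ge0$.

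First, (17), (18) and $y\le Y$ give $y''\le\frac b{2\pi\Lambda}v''$. By (19), the number $c_*:=\sup y/v$ is finite. It is positive because $y>0$.

Second, $4bY-3v\le4b^2Y^2/(3v)$, and $y^2/v\le c_*Y$. So (18) gives
$$y''\le\frac{2b^2}{3\Lambda}\,c_*\,\frac{Y^3}{r^2}=\frac{b^2}{6\pi\Lambda}\,c_*\,v'' .$$
By (19), $c_*\le\frac{b^2}{6\pi\Lambda}c_*<c_*$, a contradiction. ∎

### 8.2 Proof of Theorem 1(b)

*Step 1: normalization.* For $b\ge0$ define
$$\Lambda(b)=\sup_{u\in\mathcal U}\frac{A(u)-D[u^3]-bB(u)}{I(u)},$$
allowing the value $+\infty$. This is nonincreasing in $b$.

For $\zeta>0$ put $b_\zeta=\frac34(4\pi/\zeta^2)^{1/3}$. Replacing $u$ by $(4\pi\zeta)^{1/3}u$ turns $\frac38I+\frac34B+\frac1{4\pi}D[u^3]-\zeta A$ into
$$4\pi\zeta^2\Big(\frac{b_\zeta^2}{6\pi}I(u)+b_\zeta B(u)+D[u^3]-A(u)\Big).$$
By (2), therefore,
$$\zeta>\zeta_c\quad\Longrightarrow\quad\Lambda(b_\zeta)>\frac{b_\zeta^2}{6\pi}. \tag{20}$$

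For an atom at the origin, put
$$M=\Big(\frac{4\pi z}\kappa\Big)^{1/3},\qquad b=\frac{3M}{4z}=b_{\sqrt\kappa z},\qquad c=\frac{2b}{M^2},\qquad p=Mu .$$
Then $\int u^3=N/Z$, and $M^3$ is a fixed multiple of $Z\lambda^{-3/2}$. The energy becomes
$$\mathcal F(u):=\frac{3E(Mu)}{zM^3}=c\int f(Mu)^2|\nabla u|^2+\frac{4b}{M^4}\int\tau(Mu)+D[u^3]-A(u).$$

Suppose that (b) fails for some $\xi>\xi_c$, and put $\zeta_0=(4\xi/(3\pi))^{1/2}>\zeta_c$. Then there is a sequence of atoms, with absolute minimizers $u_i$, such that
$$M_i\to\infty,\qquad b_i\le b_{\zeta_0},\qquad \limsup_i\int u_i^3\le1 .$$
Passing to a subsequence, we may assume $b_i\to b\in[0,b_{\zeta_0}]$. By (20) and monotonicity,
$$\Lambda:=\Lambda(b)>\frac{b^2}{6\pi}. \tag{21}$$
Also $c_i\to0$ and $c_i\log M_i\to0$.

The dilation $u\mapsto t\,u(t\,\cdot)$ preserves $\int u^3$. It multiplies each of $I(u)$, $B(u)$, $A(u)$ and $D[u^3]$ by $t$.

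*Step 2: an upper bound on the energy.* Fix $0<\Lambda'<\Lambda$ and $\varepsilon>0$. The functionals $I$, $B$, $A$ and $D[u^3]$ are continuous in the norm $\|\nabla u\|_2+\|u\|_3$, by the Sobolev, Hölder and Hardy–Littlewood–Sobolev inequalities. So there are $0\le w\in C_c^\infty(\mathbb R^3)$ and $\gamma>0$ with
$$\Lambda'I(w)+bB(w)+D[w^3]-A(w)=-2\gamma .$$
Put $t_i=\exp(\Lambda'/(2c_i))$, which tends to infinity, and $w_i=t_i\,w(t_i\,\cdot)$. By (3),
$$c_i\,f(M_iw_i)^2\le c_i\big(3+2\log_+(M_it_i\|w\|_\infty)\big)\longrightarrow\Lambda' .$$
Since $u_i$ is an absolute minimizer, $w_i$ is a competitor whatever its mass. Using (5), for large $i$,
$$\mathcal F_i(u_i)\le\mathcal F_i(w_i)\le-\gamma\,t_i . \tag{22}$$

*Step 3: truncation.* Let $v_i=(u_i-t_i/M_i)_+$. Where $v_i>0$, (3) gives
$$c_if(M_iu_i)^2\ge2c_i\log t_i=\Lambda'.$$
By (5), (15) and the boundedness of $\int u_i^3$,
$$\mathcal F_i(u_i)\ge\Lambda'I(v_i)+b_iB(v_i)+D[v_i^3]-(1+\varepsilon)A(v_i)-C_\varepsilon\frac{t_i}{M_i}-C .$$
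The last two terms are $o(t_i)$. Comparing with (22), we see that for large $i$ we have $v_i\in\mathcal U$ and
$$(1+\varepsilon)A(v_i)-D[v_i^3]-b_iB(v_i)>\Lambda'I(v_i).$$
This inequality is invariant under dilations, so we may dilate $v_i$ to have $I(v_i)=1$.

Now let $\Lambda'\uparrow\Lambda$ and $\varepsilon\downarrow0$, and take a diagonal sequence. We obtain $\tilde v_m\in\mathcal U$, $\varepsilon_m\to0$ and $\tilde b_m\to b$ such that
$$I(\tilde v_m)=1,\qquad \limsup_m\int\tilde v_m^3\le1,$$
$$\liminf_m\Big((1+\varepsilon_m)A(\tilde v_m)-D[\tilde v_m^3]-\tilde b_mB(\tilde v_m)\Big)\ge\Lambda .$$

*Step 4: compactness.* The sequence $\tilde v_m$ is bounded in $L^3\cap L^6$. By (14), $A(\tilde v_m)$ is bounded, so $\Lambda<\infty$.

Along a subsequence, $\tilde v_m\to u$ almost everywhere and in $L^5_{\rm loc}$, and $\nabla\tilde v_m\rightharpoonup\nabla u$ in $L^2$. We have $|x|^{-1}\in L^{5/2}_{\rm loc}$, and the region $|x|>R$ contributes at most $C/R$ to $A(\tilde v_m)$. Hence $A(\tilde v_m)\to A(u)$. By Fatou's lemma and weak lower semicontinuity,
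$$\int u^3\le1,\qquad I(u)\le1,\qquad A(u)-D[u^3]-bB(u)\ge\Lambda>0 .$$
In particular $u\in\mathcal U$.

By the definition of $\Lambda$, the functional
$$J(g)=\Lambda I(g)+bB(g)+D[|g|^3]-A(|g|)$$
is nonnegative on all real $g\in L^3$ with $\nabla g\in L^2$. We have just shown that $J(u)\le0$. So $u$ minimizes $J$ without any constraint, and its Euler equation is (16).

By (21) and Lemma 8, $\int u^3>1$. This contradicts $\int u^3\le1$ and proves Theorem 1(b). ∎
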